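\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\theoremname}{Theorem}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ve}{\varepsilon}

\title{Rational solutions of tangle equations, without the Jones conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sikora proved that if the Jones polynomial detects the unknot, then a framed system of tangle equations
$$\begin{cases}
N(X+T_1)=L_1\\
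N(X+T_2)=L_2
\end{cases}$$
with a rational solution has no other solution. We prove this conclusion unconditionally. Moreover, $T_1,T_2$ need not be rational: it is enough that their Kauffman bracket ratios differ. The main step is that two surgeries characterize the unknot among all knots in homology spheres.

Sikora also conjectured that an unframed system with a rational solution has rational solutions only. We show that this holds for a pair of rational tangles $\{T_1,T_2\}$ if and only if it is not equivalent to $\{\la 0\ra,\la n\ra\}$ with $n=1,2,4$ or $5$. For $n=2,4,5$ we list all systems for which it fails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rational solutions of framed systems}
This paper concerns \underline{systems of tangle equations}
\begin{equation}\label{e.sys}
N(X+T_1)=L_1,\qquad N(X+T_2)=L_2,
\end{equation}
in which the $2$-tangles $T_1,T_2$ and the links $L_1,L_2$ are given, and the $2$-tangle $X$ is unknown. With $T_1\ne T_2$ rational, they were introduced by Ernst and Sumners as a model of DNA recombination, \cite{ES}. Their rational solutions are easy to compute. The difficulty lies in ruling out all other ones.

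For rational $T_1\ne T_2$, Sikora showed that a framed system has at most one rational solution, and he conjectured that such a solution is unique among all tangles, \cite[Prop. 1, Conj. 2]{Si}. His main theorem, \cite[Thm. 3]{Si}, deduces that conjecture from the Jones unknot conjecture. Combined with the computations of \cite{TS}, his argument verifies it for tangles with at most $11$ crossings.

We prove the conjecture in full, and we do not need $T_1,T_2$ to be rational. Let $\{T\}_q$ denote Sikora's Kauffman bracket ratio of a tangle $T$, recalled in Sec. \ref{s.KB}. Distinct rational tangles have distinct ratios.

\begin{theorem}[Proof in Sec. \ref{s.unique}]\label{t.main}
Let $T_1,T_2$ be any framed tangles with $\{T_1\}_q\ne\{T_2\}_q$. If the framed system \eqref{e.sys} has a rational solution, then it has no other solution.
\end{theorem}

The assumption on the ratios cannot be omitted. If $T_1=\la 0\ra$ and $T_2$ is $\la 0\ra$ with a knot tied in one string, then all the tangles $\la 1/k\ra$, suitably framed, solve the same system.

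Other information can take the place of the framing. In an \underline{oriented system}, all tangles and links are oriented, the orientations of $T_1$ and $T_2$ agree at the endpoints, and that of $X$ is required to match them.

\begin{corollary}[Proof in Sec. \ref{s.unique}]\label{c.main}
Let $T_1,T_2,T_3$ be distinct rational tangles.\\
(1) If an oriented system \eqref{e.sys} has a rational solution, then it has no other solution.\\
(2) The same holds for every unframed, unoriented system of three equations $N(X+T_i)=L_i$, $i=1,2,3$.\\
(3) If an unframed, unoriented system \eqref{e.sys} has two rational solutions, then it has no third solution.
\end{corollary}

Part (3) strengthens the result of \cite{ES} that there is no third \emph{rational} solution.

\subsection{Approach through Dehn surgery}
We start from Sikora's observation that a framed system determines the Kauffman bracket of $X$, \cite[Sec. 8]{Si}. We then keep only the value of that bracket at $A=e^{\pi i/4}$ and pass to double branched covers. There the role of the Jones conjecture is taken by the following result. We write $Y_\rho(K)$ for the $\rho$-surgery on a knot $K\subset Y$, $U$ for the unknot in $S^3$, and $\cong$ for an orientation preserving homeomorphism.

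\def\tsurg{Let $K$ be a knot in an integral homology sphere $Y$. If $Y_\rho(K)\cong S^3_\rho(U)$ for two distinct slopes $\rho\in\Q\cup\{\infty\}$, then $Y=S^3$ and $K=U$.}
\begin{theorem}[Proof in Sec. \ref{s.surgery}]\label{t.surg}
\tsurg
\end{theorem}

When one of the slopes is $\infty$, this is the surgery characterization of the unknot by Kronheimer, Mrowka, Ozsv\'ath and Szab\'o, \cite{KMOS}, and by Gabai if the other slope is $0$, \cite{Gab}. Versions of that characterization in which $Y$ is assumed to be an L-space appear in \cite{Gai,LS}. Our proof combines the Casson--Walker invariant with the theory of Floer simple manifolds of J. and S. Rasmussen, \cite{RR}. Comparing the Casson--Walker invariants of two surgeries is an idea of Boyer and Lines, \cite{BL}. That invariant was used together with Floer homology to obstruct surgeries between lens spaces in \cite{WY}.

\subsection{Unframed systems}
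In this subsection, $T_1\ne T_2$ are rational, and nothing is framed or oriented. Sikora conjectured that if \eqref{e.sys} has a rational solution, then all its solutions are rational, \cite[Conj. 4]{Si}. Let us call a system \underline{exceptional} if it has both a rational and a non-rational solution. Such systems exist. In each column below, $X_0$ and $X$ solve the same system with $T_1=\la 0\ra$ and $T_2=\la n\ra$, as one checks by Eq. \eqref{e.sum}.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
n&1&2&4&5\\ \hline
X_0&\la -\frac54\ra&\la -\frac5{23}\ra&\la -\frac29\ra&\la -\frac5{27}\ra\\
X&\la -\frac12\ra+\la -\frac13\ra&\ \la \frac12\ra+\la -\frac29\ra&\ \la -\frac14\ra+\la \frac12\ra&\ \la \frac25\ra+\la -\frac15\ra
\end{array}$$
The first column reflects the classical fact that the $5$-surgery on the right-handed trefoil is the $(-5)$-surgery on the unknot, \cite{Mo}. Up to a change of coordinates on the boundary sphere, called equivalence (Sec. \ref{s.tangles}), these four pairs $\{T_1,T_2\}$ are the only ones for which the conjecture fails.

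\begin{theorem}[Proof in Sec. \ref{s.conseq}]\label{t.pairs}
An exceptional system with given $T_1,T_2$ exists if and only if $\{T_1,T_2\}$ is equivalent to $\{\la 0\ra,\la n\ra\}$ for some $n\in\{1,2,4,5\}$. In each of these cases there are infinitely many of them.
\end{theorem}

This follows from a classification. Let $\Sigma(X)$ be the double cover of the ball branched along $X$, and let $\hat k=k^2+1$ for $k\in\Z$. The \underline{distance} between $\la i/j\ra$ and $\la i'/j'\ra$ is $|ij'-i'j|$.

\begin{theorem}[Proof in Sec. \ref{s.unframed}]\label{t.class}
Suppose that \eqref{e.sys} has a rational solution $X_0$ and a non-rational solution $X$. Assume that $T_1,T_2$ are at distance at least $2$, or that $\Sigma(X)$ is reducible or Seifert fibered. Then, up to equivalence and the order of the equations,
\begin{equation}\label{e.normal}
T_1=\la 0\ra,\qquad T_2=\la n\ra,\qquad X_0=\Big\la \frac{nu}{v-u}\Big\ra,
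\end{equation}
and $X$ is a sum of two rational tangles with denominators $a$ and $b$. Here $a,b,u,v$ are integers such that $a,b\ne\pm1$, $u+v=\gcd(n,2)\,ab$, and one of the conditions in row $n$ of this table holds:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l}
n&\{u,v\}\text{ is one of}&\text{or }(b,uv)\text{ is one of}\\ \hline
1&\{-\hat a,\hat b/2\},\ \{\hat a,\hat b/10\},\ \{\hat a/2,\hat b/5\}&(3,\hat a),\ (2,\hat a/2)\\
2&\{-\hat a,\hat b/2\},\ \{\hat a/2,\hat b/2\}&\\
4&\{-\hat a,\hat b/5\}&(2,-\hat a)\\
5&\{-\hat a,\hat b/26\}&
\end{array}$$
Conversely, for all such integers, the system given by \eqref{e.normal} and $L_i=N(X_0+T_i)$ is exceptional.
\end{theorem}

The reduction to sums of two rational tangles through the Cyclic Surgery Theorem is a known method, and such solutions of any single system can be computed, see \cite{ES,Er,DS,Da}. What is new in Theorem \ref{t.class} is the determination of the systems in which they occur together with a rational solution.

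At distance one we do not obtain a complete list: there are further solutions, as Example \ref{ex.toroidal} shows. The following restriction, however, holds at every distance.

\begin{theorem}[Proof in Sec. \ref{s.conseq}]\label{t.det}
If \eqref{e.sys} is exceptional, then $-1$ is a square modulo $\det L_1$ and modulo $\det L_2$. Hence Sikora's unframed conjecture holds whenever one of these determinants is divisible by $4$ or by a prime congruent to $3$ mod $4$.
\end{theorem}

\section{Preliminaries}

\subsection{Tangles and rational links}\label{s.tangles}
We follow the conventions of \cite{Si}. A \underline{tangle} consists of two arcs and possibly some loops in the ball $B^3$, up to isotopy fixing $\p B^3$. The rational tangle with fraction $z\in\Q\cup\{\infty\}$ is $\la z\ra$. Fractions are reduced, but their denominators may be negative. The mirror image of $T$ is $-T$, and $N(T)$ is its numerator closure.

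An orientation preserving homeomorphism of $\p B^3$ permuting the four endpoints extends over both sides of that sphere. It therefore acts on the triples $(X,T_1,T_2)$, preserving the links $N(X+T_i)$, rationality and distance. This is the \underline{equivalence} of \cite[Sec. 2]{Si}. On rational tangles it gives the usual action of $PSL_2(\Z)$.

By \cite{Sch},
\begin{equation}\label{e.schubert}
N(\la P/Q\ra)=N(\la P/Q'\ra)\quad\text{if and only if}\quad Q'\equiv Q^{\pm1} \bmod P,
\end{equation}
and the determinant of this link is $|P|$. If $ax-a'y=1$ then, by \cite{ES},
\begin{equation}\label{e.sum}
N(\la a'/a\ra+\la b'/b\ra)=N(\la P/Q\ra),\quad\text{where } P=a'b+ab',\ Q=xb+yb'.
\end{equation}
Note that $aQ=b+yP$.

\subsection{The Kauffman bracket}\label{s.KB}
As in \cite[Sec. 4]{Si}, framed tangles and links are taken up to balanced isotopy. Thus two framings of a tangle differ by an integer number of kinks, whose position is immaterial.

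The Kauffman skein relations reduce a framed tangle $T$ to $[T]_0\la 0\ra+[T]_\infty\la\infty\ra$. The vector $[T]=([T]_0,[T]_\infty)^t\in\Z[A^{\pm1}]^2$ is non-zero, and a kink multiplies it by $-A^{\pm3}$. The \underline{Kauffman bracket ratio}
$$\{T\}_q=A^{-2}[T]_\infty/[T]_0$$
is therefore independent of the framing. It is a function of $q=-A^4$, and $\{\la z\ra\}_1=z$, \cite[Secs. 6, 7]{Si}. With $\delta=-A^2-A^{-2}$, we have
\begin{equation}\label{e.pairing}
[N(X+T)]=[X]^t\begin{pmatrix}\delta&1\\1&\delta\end{pmatrix}[T].
\end{equation}
The determinant of a link $L$ equals $|[L]|$ at $A=e^{\pi i/4}$.

\subsection{Double branched covers}\label{s.covers}
All the manifolds $\Sigma(X)$ have the same boundary torus $F$, and $\Sigma(N(X+T))=\Sigma(X)\cup_F\Sigma(T)$, with the gluing independent of $X$. For $T=\la i/j\ra$ this is the Dehn filling of $\Sigma(X)$ along the class $(i,j)$, in a suitable basis of $H_1(F)$.

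The group $H_1(\Sigma(X))$ has a presentation with one more generator than relations. A filling adds one row to the presentation matrix, and this row is linear in $(i,j)$. Hence there is a linear form $\phi_X:H_1(F)\to\Z$, unique up to sign, with
$$\det N(X+\la i/j\ra)=|\phi_X(i,j)|.$$
We call it the \underline{determinant form} of $X$. It is equivalent to Krebes' invariant, \cite{Kr}. For $X=\la P/c\ra$ it is $ci+Pj$, so it distinguishes rational tangles.

\begin{lemma}\label{l.exterior}
Let $X_0$ be rational and $\phi_X=\pm\phi_{X_0}$. Then $\Sigma(X)$ is the exterior of a knot $K$ in a homology sphere $Y$, and $\Sigma(X_0)$ is the exterior of $U$, with the same meridian $\mu$ and the same longitude $\ell$ on $F$.
\end{lemma}

\begin{proof}
Choose a basis of $H_1(F)$ with $\phi_{X_0}(\mu)=1$ and $\phi_{X_0}(\ell)=0$. For both manifolds, the $\mu$-filling is a homology sphere and the $\ell$-filling has infinite first homology. Finally, $\Sigma(X_0)$ is a solid torus.
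\end{proof}

The next lemma is standard. We include the proof because our tangles may have loops.

\begin{lemma}\label{l.split}
If $\Sigma(T)$ has compressible boundary, then $T$ is obtained from a rational tangle $T^\circ$ by forming connected sums of its two strings with links $J,J'$. Consequently,
$$\Sigma(T)=\Sigma(T^\circ)\#\Sigma(J)\#\Sigma(J')\quad\text{and}\quad \{T\}_q=\{T^\circ\}_q.$$
If $\Sigma(J)\cong\Sigma(J')\cong S^3$, then $T=T^\circ$. In particular, $T$ is rational if $\Sigma(T)$ is a solid torus.
\end{lemma}

\begin{proof}
Let $\iota$ be the deck involution. By \cite[Lemma 3]{KT}, there is a compressing disk $D$ with $\iota D\cap D=\emptyset$ or $\iota D=D$. In the second case $\iota$ reverses the orientation of $D$, since it acts on $H_1(F)$ by $-1$. It then exchanges the sides of $D$, and a parallel copy of $D$ falls under the first case. So we may assume that $D$ projects to an embedded disk in $B^3-T$. The boundary of that disk lifts to essential curves, and hence it has two endpoints of $T$ on each side. The disk thus cuts $T$ into two $1$-string tangles, possibly with loops. Their closures are $J$ and $J'$, and replacing them by trivial arcs gives $T^\circ$. Up to framing, $[T]=[J][J'][T^\circ]$. The last claims hold because $\Sigma(J)\cong S^3$ only for the unknot, \cite{Wd}.
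\end{proof}

\section{Two surgeries determine the unknot}\label{s.surgery}

Let $M$ be the exterior of a knot $K$ in a homology sphere $Y$. Let $\Delta_K(t)$ be its symmetric Alexander polynomial, with $\Delta_K(1)=1$ and with highest power $t^g$. The Casson--Walker invariant, normalized to extend Casson's, satisfies
\begin{equation}\label{e.CW}
\lambda(Y_\rho(K))=\lambda(Y)+\lambda(S^3_\rho(U))+\frac1{2\rho}\Delta_K''(1)
\end{equation}
for $\rho\ne0$, where $1/\infty=0$, \cite{BL,Wk}.

The manifold $M$ is \underline{Floer simple} if the core of some filling $Z$ of $M$ has knot Floer homology $\Z^{|H_1(Z)|}$. We use only the following facts about this notion. Lens spaces, including $S^3$, are L-spaces.
\begin{enumerate}
\item[(F1)] If $M$ has two L-space filling slopes, then it is Floer simple, \cite[Prop. 1.3]{RR}. The same is true if it has an L-space filling and an $S^1\times S^2$ filling, \cite[Prop. 1.9]{RR}, \cite[Prop. 1.2]{NV}.
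\item[(F2)] If $M$ is Floer simple, then every coefficient of the power series $t^g\Delta_K(t)/(1-t)$ is $0$ or $1$, \cite[Prop. 1.4]{RR}. (For $Y=S^3$ this goes back to \cite{OS}.)
\item[(F3)] If $M$ is Floer simple and $\p M$ is incompressible, then a generator of $H_2(M,\p M)$ has Thurston norm $2g-1$, \cite[Cor. 2.3]{RR}. In particular, $g>0$.
\end{enumerate}

\begin{named}{Theorem \ref{t.surg}}
\tsurg
\end{named}

\begin{proof}
By (F1), $M$ is Floer simple. We claim that $g=0$.

If one of the slopes is $0$, then $Y_0(K)\cong S^1\times S^2$. Since $M$ and $Y_0(K)$ have the same Alexander module, $\Delta_K=1$.

Otherwise, \eqref{e.CW} gives $\lambda(Y)+\Delta_K''(1)/(2\rho)=0$ for two distinct values of $1/\rho$. Hence $\Delta_K''(1)=0$. The series in (F2) has a non-zero constant term, and almost all its coefficients equal $\Delta_K(1)=1$. So the exponents missing from it form a finite set $G$ of positive integers, and
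$$t^g\Delta_K(t)=1+(t-1)\sum_{j\in G}t^j.$$
Differentiate once and twice at $t=1$. Since $\Delta_K'(1)=0$, we get $|G|=g$ and
$$\Delta_K''(1)=2\sum_{j\in G}j-g(g-1)\ \ge\ g(g+1)-g(g-1)=2g.$$
This proves the claim.

By (F3), $\p M$ is compressible. So $M$ is the connected sum of a solid torus and a homology sphere $Z$. Then $Z$ is a summand of a lens space, and hence $Z=S^3$. Thus $M$ is a solid torus, and the statement follows.
\end{proof}

\section{The uniqueness of a rational solution}\label{s.unique}

\begin{proposition}\label{p.rigid}
Let $T_1,T_2$ be any tangles with $\{T_1\}_q\ne\{T_2\}_q$, and let $X,X_0$ be solutions of the unframed system \eqref{e.sys}. If $X_0$ is rational and $\phi_X=\pm\phi_{X_0}$, then $X=X_0$.
\end{proposition}

\begin{proof}
Let $M=\Sigma(X)$ and $V=\Sigma(X_0)$, and let $K,Y,\mu,\ell$ be as in Lemma \ref{l.exterior}. We first show that $\p M$ is compressible. Suppose that it is not.

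Assume that $W=\Sigma(T_i)$ has incompressible boundary for some $i$. The abelianization $\pi_1M\to\Z=\pi_1V$, sending $\mu$ to $\mu$, commutes with the maps from $\pi_1F$. So it induces an epimorphism
$$\pi_1(M\cup_FW)\to\pi_1(V\cup_FW).$$
Its kernel contains $\ell$, which is non-trivial because $F$ is incompressible on both sides. On the other hand, both groups are isomorphic to $\pi_1\Sigma(L_i)$. This group is finitely generated, and it is residually finite by \cite{He} and geometrization. Every epimorphism of such a group onto itself is injective, a contradiction.

Hence Lemma \ref{l.split} applies to both $T_1$ and $T_2$, and $T_1^\circ\ne T_2^\circ$ because their ratios differ. For some closed manifolds $Z_i$,
$$\Sigma(N(X+T_i^\circ))\#Z_i\cong\Sigma(L_i)\cong\Sigma(N(X_0+T_i^\circ))\#Z_i.$$
By the uniqueness of prime decompositions of oriented $3$-manifolds, $Z_i$ cancels. Therefore $Y_\rho(K)\cong S^3_\rho(U)$ for two slopes, and $M$ is a solid torus by Theorem \ref{t.surg}. This is again a contradiction.

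So Lemma \ref{l.split} applies to $X$, and gives $X^\circ,J,J'$. Since $\phi_X$ is a multiple of $\phi_{X^\circ}$, we have $X^\circ=X_0$. Then $\Sigma(L_1)\cong\Sigma(L_1)\#\Sigma(J)\#\Sigma(J')$. Hence $\Sigma(J)\cong\Sigma(J')\cong S^3$, and $X=X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $X,X_0$ be solutions, with $X_0$ rational. The vectors $[T_1],[T_2]$ are linearly independent over $\Q(A)$, and the pairing \eqref{e.pairing} is non-degenerate. Hence $[X]=[X_0]$, as in \cite[Sec. 8]{Si}. By \eqref{e.pairing} at $A=e^{\pi i/4}$, the links $N(X+T)$ and $N(X_0+T)$ have equal determinants for every $T$. Thus $\phi_X=\pm\phi_{X_0}$, and $X=X_0$ as unframed tangles by Proposition \ref{p.rigid}. Their framings agree because $[X]=[X_0]\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
(1) Represent all tangles by diagrams of writhe zero. Then $[N(X+T_i)]$ is the Jones polynomial of $L_i$ for every solution $X$, and the preceding proof applies. The orientation of a rational tangle is determined at its endpoints.

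(2) If $X,X_0$ are solutions, then $\phi_X$ and $\phi_{X_0}$ agree up to sign on each of three pairwise independent vectors. Two of these signs coincide, so $\phi_X=\pm\phi_{X_0}$. Now apply Proposition \ref{p.rigid}.

(3) Up to sign, at most two linear forms have prescribed absolute values on two independent vectors. The two rational solutions realize both. By Proposition \ref{p.rigid}, every solution is one of them.
\end{proof}

\section{Two Diophantine lemmas}\label{s.dioph}

The table of Theorem \ref{t.class} comes from the following lemmas. Both are proved by the descent familiar from the Markov equation.

\begin{lemma}\label{l.A}
Let $a,u,v,C$ and $k\ge2$ be integers with
$$a^2+1=Cuv,\qquad u+v=ka.$$
Then either $(C,k)\in\{(1,3),(2,2)\}$, or $C=-1$ and $k\mid a$.
\end{lemma}

\begin{proof}
We may exchange $u$ and $v$, or change the signs of $a,u,v$. We may also keep $u$ and replace $a$ by the second root, $Cku-a$, of $z^2-Ckuz+Cu^2+1$, adjusting $v$. These moves preserve $C$, $k$, and the class of $\pm a$ modulo $k$. Apply them so as to minimize $|a|$. If $a=0$ then $C=-1$, and we are done.

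Otherwise we may assume that $a>0$ and $|u|\le v$. By minimality,
$$|Cu^2+1|\ge a^2=Cuv-1.$$
If $u<0$, then $C<0$ and $|u|<v$, and this inequality fails. Hence $u,C>0$ and $Cu(v-u)\le2$. If $u=v$, then $Ck^2a^2=4(a^2+1)$. So $(a,Ck^2)$ is $(1,8)$ or $(2,5)$, and $(C,k)=(2,2)$. If $u<v$, then $(C,u,v)$ is $(1,1,2)$, $(1,1,3)$, $(2,1,2)$ or $(1,2,3)$. Only for the first triple is $Cuv-1$ a square, and then $k=3$.
\end{proof}

\begin{lemma}\label{l.B}
Let $e\in\{1,2\}$, and let $a,b,r,s,u,v$ be integers with $d=\gcd(a,b)>0$ and
$$a^2+1=ru,\qquad b^2+1=sv,\qquad u+v=eab.$$
Then, up to a common change of sign of $r$ and $s$, one of the following holds:\\
(1) $\{r,s\}=\{-1,d^2+1\}$;\\
(2) $d=1$, $e=1$, and $\{r,s\}$ is $\{1,10\}$ or $\{2,5\}$;\\
(3) $d=1$, $e=2$, and $r=s=2$.
\end{lemma}

\begin{proof}
We may exchange $(a,r,u)$ and $(b,s,v)$, or change the signs of $a,r,s,u,v$. We may also replace $a$ by the second root, $erb-a$, of $z^2-erbz+rv+1$, adjusting $u$. These moves preserve $d$ and $\pm\{r,s\}$. Apply them so as to minimize $|a|+|b|$. If $a=0$, then $r=u=-v=\pm1$ and $|b|=d$, which gives (1). The case $b=0$ is symmetric.

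Otherwise we may assume that $a,b>0$ and $u\ge v$. Then $u,r>0$. By minimality, $\kappa=erb-2a\ge0$. The equations give
$$r(u-v)+a\kappa=2.$$

Suppose that $\kappa=0$. Then $r\le2$ and $rv=a^2-1$. If $er=1$, then $a^2-1$ divides $b^2+1=4a^2+1$, and hence it divides $5$. If $er=2$, then $a=b$, so $v\mid2$ and $a^2-1$ divides $4$. If $er=4$, then both $a$ and $a^2+1$ are even. All three cases are impossible.

Hence $\kappa>0$, and there are three possibilities.
\begin{itemize}
\item $(a,\kappa)=(1,1)$. Then $r=e=1$, $b=3$, $v=1$ and $s=10$.
\item $(a,\kappa)=(1,2)$. Then $erb=4$ and $u=v=2/r$. For $r=1$, both $b$ and $v$ would be even, although $v\mid b^2+1$. So $r=2$, and $(e,b,s)$ is $(1,2,5)$ or $(2,1,2)$.
\item $(a,\kappa)=(2,1)$. Then $erb=5$ and $u=v=5/r=b$. Since $v\mid b^2+1$, we get $b=e=1$, $r=5$ and $s=2$.
\end{itemize}
In each of them $d=1$.
\end{proof}

\section{Exceptional unframed systems}\label{s.unframed}

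In this section, $T_1\ne T_2$ are rational. Subsections \ref{s.reduce} and \ref{s.nec} prove the first part of Theorem \ref{t.class}, and Subsection \ref{s.suff} proves the converse.

\subsection{Reduction to sums of two rational tangles}\label{s.reduce}
Let $X_0,X$ be as in Theorem \ref{t.class}, and let $M=\Sigma(X)$. By Lemma \ref{l.split}, $M$ is not a solid torus. Each of its fillings $\Sigma(L_1),\Sigma(L_2)$ is a lens space or $S^1\times S^2$. By the Cyclic Surgery Theorem, \cite{CGLS}, two slopes with cyclic fillings on an irreducible, non-Seifert manifold are at distance at most $1$. So $M$ is reducible or Seifert fibered.

\begin{lemma}\label{l.reducible}
If $M$ is reducible, then the conclusion of Theorem \ref{t.class} holds with $a=0$, $\{u,v\}=\{-1,1\}$, and $(n,b)=(4,2)$ or $(5,5)$.
\end{lemma}

\begin{proof}
Write $M=M'\#Z$, with $Z\ne S^3$ closed. Since $\Sigma(L_1),\Sigma(L_2)$ are prime, the two corresponding fillings of $M'$ are $S^3$. By \cite{GL}, $M'$ is a solid torus, so Lemma \ref{l.split} applies to $X$. By primeness again, exactly one of its two local links, say $J$, is non-trivial, and both $N(X^\circ+T_i)$ are unknots. Thus $L_1=L_2=J$. After an equivalence, $X^\circ=\la\infty\ra$. Then $T_1,T_2$ are integral, and we may take them to be $\la 0\ra,\la n\ra$, with $n>0$.

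Let $X_0=\la P/c\ra$. Then $|P|=|P+nc|\ne1$, so $P/c=-n/2$. Hence $J=N(\la -n/2\ra)=N(\la n/2\ra)$. Since $J$ is non-trivial, \eqref{e.schubert} gives $n=4$ or $5$, and $J$ is the Hopf link or the figure-eight knot. Accordingly, $X$ is the sum, in some order, of $\la 1/0\ra$ with $\la 1/2\ra$ or with $\la 2/5\ra$.
\end{proof}

The next lemma is essentially known, cf. \cite{ES,Er}. Again we give a proof which allows loops.

\begin{lemma}\label{l.seifert}
If $M$ is Seifert fibered then, up to equivalence and the order of the equations, $T_1=\la 0\ra$, $T_2=\la n\ra$ and $X=\la a'/a\ra+\la b'/b\ra$, where $n\ge1$ and $a,b\ge2$.
\end{lemma}

\begin{proof}
The base orbifold $O$ is not a disk with fewer than two cone points. If it is a M\"obius band without cone points, we use instead the fibration of $M$ over the disk with two cone points of order $2$. Let $k$ be the distance between a regular fiber $h$ and one of our two filling slopes. Then $\pi_1^{orb}(O)/\la\!\la(\p O)^k\ra\!\ra$ is cyclic. Since $\pi_1^{orb}(O)$ itself is not, $k>0$. A closed $2$-orbifold without reflectors has a cyclic group only if it is a sphere with at most two cone points or a projective plane with at most one. Hence $k=1$, and $O$ is a disk with two cone points or a M\"obius band with one.

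In the latter case, let $a$ be the order of the cone point, and let $n$ be the distance between $T_1$ and $T_2$. Then
$$\pi_1\Sigma(L_i)=\la z,h\mid zhz^{-1}=h^{-1},\ z^{2a}=h^{\beta_i}\ra,\qquad|\beta_1-\beta_2|=na.$$
Killing $z^2$ gives a dihedral group, which is cyclic only for $\beta_i=\pm1$. So $n=1$, and both $\det L_i$ are even. This is impossible, since these determinants are then the absolute values of the surjective form $\phi_{X_0}$ on a basis.

So $O$ is a disk with cone points of orders $a,b\ge2$. The deck involution $\iota$ sends $h$ to $-h$. By \cite[Thm. 2.2]{MS}, we may therefore assume that it preserves the fibration. It reverses the fibers, and so it acts on $O$ as a reflection. The fibers over the axis project to arcs. If $\iota$ exchanged the cone points, we would thus have $H_1(M/\iota)=\Z/a$, whereas $M/\iota$ is a ball. So both cone points lie on the axis. Over an invariant arc separating them lies an annulus which cuts $M$ into two invariant solid tori. Its image is a disk cutting $X$ into two tangles, and these are rational by Lemma \ref{l.split}.

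After an equivalence making this disk vertical, $X=\la a'/a\ra+\la b'/b\ra$, and $h$ is the slope of $\la\infty\ra$. As $k=1$, both $T_i$ are integral. It remains to absorb the smaller of them into $X$.
\end{proof}

\subsection{The conditions are necessary}\label{s.nec}
Let $X$ be as in Lemma \ref{l.seifert}. Put
$$e=\gcd(n,2),\qquad f=2/e,\qquad m=n/e,\qquad d=\gcd(a,b).$$
Note that $m$ is odd if $f=2$. By \eqref{e.sum}, $N(X+\la j\ra)=N(\la P_j/Q_j\ra)$ for $j\in\Z$, where
\begin{equation}\label{e.PQ}
P_j=P_0+jab,\qquad Q_j=Q_0+jyb,\qquad aQ_j\equiv b \bmod P_j.
\end{equation}
Comparing determinants, we may write $X_0=\la P_0/c\ra$, and then $P_0+nc=\pm P_n$. If the sign were plus, we would have $c=ab$ and $\phi_X=\pm\phi_{X_0}$, contrary to Proposition \ref{p.rigid}. So the sign is minus. This gives $fP_0=-m(ab+c)$ and $fP_n=m(ab-c)$. As $f$ and $m$ are coprime, there are integers $u,v$ with
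\begin{equation}\label{e.uv}
P_0=-mu,\qquad P_n=mv,\qquad c=fu-ab=ab-fv.
\end{equation}
It follows that $u+v=eab$ and $P_0/c=nu/(v-u)$. Since $c$ is coprime to $P_0$ and to $P_n$, both $u$ and $v$ are coprime to $ab$. Since $d\mid P_0$, we get $d\mid m$.

We have $X_0+\la n\ra=\la P_n/(-c)\ra$. So by \eqref{e.schubert} there are signs $\ve,\ve'$ such that
\begin{equation}\label{e.eps}
c\equiv Q_0^{\ve} \bmod mu,\qquad -c\equiv Q_n^{\ve'} \bmod mv.
\end{equation}
If $\ve=1$, then $mu$ divides $ac-b=fau-b\hat a$, by \eqref{e.PQ}. If $\ve'=1$, then $mv$ divides $-ac-b=fav-b\hat a$. That is,
\begin{equation}\label{e.div}
w\mid\hat a\qquad\text{and}\qquad m\mid fa-b\,\hat a/w
\end{equation}
holds for $w=u$ if $\ve=1$, and for $w=v$ if $\ve'=1$. When the sign is $-1$, the same holds with $a$ and $b$ exchanged. Note also that $Q_n\equiv Q_0$ mod $m$.\smallskip

\noindent\emph{Case 1: $\ve=\ve'$.} By \eqref{e.eps}, $c\equiv-c$ mod $m$. As $c$ is coprime to $m$, we have $m\le2$. Exchanging the names of $a$ and $b$ if needed, we may assume that $u$ and $v$ both divide $\hat a$. Let $g=\gcd(u,v)$. It divides $eab$, and hence it divides $e$. Then $\hat a=C(u/g)(v/g)$ with $g\mid C$, and Lemma \ref{l.A} applies to $u/g$ and $v/g$, with $k=eb/g\ge b\ge 2$.
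\begin{itemize}
\item If $(C,k)=(1,3)$, then $g=e=1$ and $b=3$. So $n=1$ and $uv=\hat a$.
\item If $(C,k)=(2,2)$, then $b=2$. So $u$ is odd and $g=e=1$. Thus $n=1$ and $uv=\hat a/2$.
\item If $C=-1$, then $g=1$ and $b\mid a$. Since $d\mid m$, we get $b=m=2$. So $n=4$ and $uv=-\hat a$.
\end{itemize}
This is the last column of the table.\smallskip

\noindent\emph{Case 2: $\ve\ne\ve'$.} By \eqref{e.eps}, $m\mid c^2+1$. In particular, $3\nmid m$. Exchanging the names of $a$ and $b$ if needed, we have by \eqref{e.div}
$$\hat a=ru,\qquad\hat b=sv,\qquad fa\equiv rb,\quad fb\equiv sa \bmod m.$$
So $m$ divides $(f^2-rs)a$ and $(f^2-rs)b$. Hence
\begin{equation}\label{e.m}
m\mid(f^2-rs)d.
\end{equation}

Now apply Lemma \ref{l.B}. If $d=1$, then $f^2-rs=\pm6$ for $e=1$, and $f^2-rs=\pm3$ for $e=2$. In both cases \eqref{e.m} forces $m=1$, so that $n=e$.

If $d>1$, then $\pm\{r,s\}=\{-1,d^2+1\}$. One of $u,v$ is thus congruent to $\pm1$ mod $d^2$, and \eqref{e.uv} gives $c^2+1\equiv f^2+1$ mod $d^2$. We know that $d\mid m$ and $m\mid c^2+1$, and $f^2+1$ is prime. Therefore $d=f^2+1$ and $d^2\nmid m$. By \eqref{e.m}, $m\mid12$ if $f=1$, and $m\mid150$ if $f=2$. Hence $m=d$. So $(n,d^2+1)$ is $(4,5)$ or $(5,26)$.

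Finally, changing the signs of $a,a',u,v,r,s$ preserves $X$, $X_0$ and the equation $u+v=eab$. After this change and an exchange of the names of $a$ and $b$, if needed, we obtain the middle column of the table.\qed

\subsection{The conditions are sufficient}\label{s.suff}
Let $n,a,b,u,v$ be as in Theorem \ref{t.class}, and define $e,f,m$ as above. The table excludes $b=0$. If $a=0$, it leaves only $(n,|b|)=(4,2)$ or $(5,5)$, with $X_0=\la -n/2\ra$. Then $\la\infty\ra+\la 1/2\ra$, respectively $\la\infty\ra+\la 2/5\ra$, is a non-rational solution.

Assume now that $|a|,|b|\ge2$. The substitution $X\mapsto-X+\la -n\ra$ turns solutions for $(L_1,L_2)$ into solutions for the mirror images of $(L_2,L_1)$, and it exchanges $u$ and $v$ in \eqref{e.normal}. So in the middle column we may assume that $u$ is the first entry. In all cases we then have $\hat a=ru$ for some $r\in\Z$, and $v$ divides $\hat b$ (middle column) or $\hat a$ (last column).\smallskip

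\noindent\emph{Step 1: $u$ and $v$ are coprime to $ab$, and $\gcd(a,b)=m$.} A prime $p$ dividing $ab$ and one of $u,v$ divides both $u$ and $v$. Hence $p\nmid a$, and so $p\mid b$. In the middle column this contradicts $v\mid\hat b$. In the last column it gives $4\mid\hat a$ or $3\mid\hat a$, which is impossible.

The value of $\gcd(a,b)$ in the middle column is given by Lemma \ref{l.B}. For the entry $(3,\hat a)$, $3\mid a$ would imply $u^2\equiv-1$ mod $3$. For $(2,\hat a/2)$, $a$ is odd. For $(2,-\hat a)$, Lemma \ref{l.A} gives $4\mid a$.\smallskip

Write $a=m\alpha$ and $b=m\beta$. For the first entry of each row, $r=-1$ and $v=\hat b/\hat m$, and the equation $u+v=eab$ reads
\begin{equation}\label{e.pell}
\beta^2-e\hat m\,\alpha\beta-\hat m\,\alpha^2=1.
\end{equation}

\noindent\emph{Step 2: $y=r\beta-f\alpha$ is coprime to $a$.} It is coprime to $\alpha$, because $r$ and $\beta$ are. This settles the case $m=1$, and also the entry $(2,-\hat a)$, for which $m\mid\alpha$. In the two remaining cases $(m,e,f)$ is $(2,2,1)$ or $(5,1,2)$, and \eqref{e.pell} gives $y^2=(\beta+f\alpha)^2\equiv1$ mod $m$.\smallskip

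\noindent\emph{Step 3: the solution.} Define $P_0,P_n,c$ by \eqref{e.uv}. By Step 1, $c$ is coprime to $P_0$. We have $X_0=\la P_0/c\ra$ and $b=ac-yP_0$. Choose $x,a'$ with $ax-a'y=1$, and let $b'=xP_0-a'c$. Then $(b',b)$ is the image of $(P_0,c)$ under a matrix in $SL_2(\Z)$. So $b',b$ are coprime, and
$$a'b+ab'=P_0,\qquad xb+yb'=c.$$
By \eqref{e.sum}, the tangle $X=\la a'/a\ra+\la b'/b\ra$ satisfies $N(X)=N(X_0)$, and \eqref{e.PQ} holds for it with $Q_0=c$. It is not rational, since $\Sigma(X)$ fibers over the disk with two exceptional fibers.

For the second equation we need $-c\equiv Q_n^{\pm1}$ mod $mv$. By Step 1, $m$ and $v$ are coprime. Modulo $v$ we have $c\equiv ab$ and $aQ_n\equiv b$. So $-c\equiv Q_n$ if $v\mid\hat a$, and $-c\equiv Q_n^{-1}$ if $v\mid\hat b$. Modulo $m$ we have $Q_n\equiv c$. So both congruences hold if $m\le2$. If $m=5$, then $v\mid\hat b$ and $c\equiv2u\equiv-2$ mod $5$, so that $-c\equiv Q_n^{-1}$ mod $5$ as well. This completes the proof of Theorem \ref{t.class}.\qed

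\subsection{Consequences, and distance one}\label{s.conseq}

\begin{proof}[Proof of Theorem \ref{t.pairs}]
Every pair at distance one is equivalent to $\{\la 0\ra,\la 1\ra\}$. So necessity follows from Theorem \ref{t.class}. For $n=1,2,4,5$, Eq. \eqref{e.pell} is the Pell equation
$$(\beta-e\hat m\alpha/2)^2-D\alpha^2=1,\qquad\text{with } D=3,\ 6,\ 30,\ 195,$$
respectively. It has infinitely many solutions with $|\alpha|,|\beta|\ge2$. By Theorem \ref{t.class}, each of them gives an exceptional system, in which $\det L_1=m(m^2\alpha^2+1)$.
\end{proof}

A sum of two rational tangles has a loop exactly when both denominators are even. In Theorem \ref{t.class} this happens exactly for $n=4$. So if only tangles without loops are allowed, Theorem \ref{t.pairs} holds with $n\in\{1,2,5\}$.

\begin{proof}[Proof of Theorem \ref{t.det}]
At distance at least $2$, the determinants are $m|u|$ and $m|v|$. Here $m\in\{1,2,5\}$ is coprime to $uv$, and each of $u,v$ divides $\hat a$ or $\hat b$. The claim follows.

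At distance one, we may assume that $T_1=\la 0\ra$ and $T_2=\la\infty\ra$. Let $X_0=\la P/c\ra$ be a rational solution and $X$ a non-rational one. Then $\phi_X(i,j)=\pm ci\pm Pj$, and $\phi_X\ne\pm\phi_{X_0}$ by Proposition \ref{p.rigid}. Hence $Pc\ne0$ and $\phi_X=\pm\phi_{-X_0}$. The link $N(-X_0+T_i)$ is the mirror image of $L_i$. So Lemma \ref{l.exterior}, applied to $-X_0$, gives slopes $\rho_i$ with
$$Y_{\rho_i}(K)\cong\Sigma(L_i),\qquad S^3_{\rho_i}(U)\cong-\Sigma(L_i).$$
The linking form of $Y_\rho(K)$ depends on $\rho$ only. Thus the linking form on the cyclic group $H_1(\Sigma(L_i))$ is isomorphic to its negative. This means that $-1$ is a square modulo $\det L_i$.
\end{proof}

We end by showing that at distance one the assumption on $\Sigma(X)$ in Theorem \ref{t.class} is needed.

\begin{example}\label{ex.toroidal}\rm
Let $S=\la -1/7\ra+\la 17/6\ra$, let $R(S)$ be its rotation by $90^\circ$, and let $X=R(S)+\la -1/2\ra$. Rotating both summands and using \eqref{e.sum}, we find
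\begin{align*}
N(X)&=N(S+\la 2\ra)=N(\la 197/29\ra),\\
N(X+\la 1\ra)&=N(S+\la -2\ra)=N(\la 29/5\ra).
\end{align*}
By \eqref{e.schubert}, $\la -197/168\ra$ solves the same system. The torus $\p\Sigma(S)$ is incompressible and not boundary parallel in $\Sigma(X)$. Hence $X$ is not equivalent to a sum of two rational tangles.
\end{example}

\end{document}
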